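# Short Proofs for Stackelberg Equilibria of Finite Sequential Games

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a Stackelberg equilibrium, a leader announces the strategy that serves him best given that a follower will respond optimally. Bošanský, Brânzei, Hansen, Miltersen and Sørensen gave a fully polynomial-time approximation scheme (FPTAS) for this problem on turn-based game trees with chance, and proved it NP-hard on trees with concurrent moves. We derive the FPTAS, with the same running time, from one recurrence and a three-step induction, and we obtain the hardness directly from Partition. We also give short proofs for their exact algorithms, and show that concurrent moves rule out an FPTAS unless P = NP.

## 1 Introduction

Von Stackelberg [13] described a market in which one firm fixes its output before its rival does. The same asymmetry arises whenever one party can bind itself in public, as when a defender adopts a patrol schedule that an attacker can observe [15]. In a sequential game, such a commitment includes threats about what the leader will do after each move of the follower.

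Letchford and Conitzer [8] and Bošanský et al. [4] determined the complexity of optimal commitment for several classes of sequential games. We return to the results of [4] with the following question:

> *How much argument is needed to establish these algorithms and hardness results?*

### 1.1 Our Results

The paper [4] has seven theorems and does not single one out. We take its main theorem to be the approximation scheme, which has the longest proof. We reprove the others as well, all with their stated bounds.

| Game | Commitment | Result | In [4] | Here |
|---|---|---|---|---|
| Turn-based DAG, no chance | pure | $O(\lvert S\rvert(\lvert S\rvert+\lvert Z\rvert))$ | Thm. 1 | Thm. 1 |
| Turn-based tree | correlated | $O(\lvert S\rvert\lvert Z\rvert)$ | Thms. 2, 3 | Thm. 2 |
| Concurrent tree, no chance | behavioral | NP-hard | Thm. 4 | Thm. 3 |
| Concurrent tree | correlated | polynomial | Thm. 5 | Thm. 4 |
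| **Turn-based tree** | **behavioral or pure** | **FPTAS** | **Thms. 6, 7** | **Thm. 5** |
| Concurrent tree, no chance | behavioral | no FPTAS unless P = NP | conjectured | Thm. 6 |

*Table 1. $S$ and $Z$ are the sets of non-terminal and terminal states.*

First, we simplify the approximation scheme. The proof in [4] has four table recurrences, each with its own two-part inductive verification. We round the leader's *probabilities* in the follower's favor and store only payoff pairs that are attained exactly. All types of state then share one recurrence, feasibility is automatic, and one induction bounds the error. The proof also covers two points that [4] passes over: making a tree binary increases its height, and a subgame below a chance state can have a wider payoff range than the whole game. Section 5 can be read directly after Example 1.

Second, we simplify the hardness proof. The reduction in [4] uses an auxiliary Knapsack problem, a large penalty constant, a purification claim and a two-case perturbation argument. Ours replaces these with the fact that a probability vector dominating another must equal it.

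Third, we shorten the proofs for the exact algorithms. The algorithms themselves are essentially those of [4].

### 1.2 Related Work

Propagating sets of attainable payoffs up the tree, with minmax threats off the path of play, is due in this setting to Letchford and Conitzer [8]. Approximating only the leader's payoff is the idea of [4]. Keeping one representative per cell is the classical trimming technique [5, 16]. Aradhye et al. [1] extend the approximation result to DAGs with memory. Ling et al. [9] bound the error caused by approximate payoff frontiers under correlation.

Correlated commitment builds on the equilibrium notion of von Stengel and Forges [14]. Zhang, Cheng and Conitzer [17] compute it in turn-taking stochastic games. They observe that the follower's incentive threshold depends only on the current state. We use that observation throughout, and their pivotal points in Appendix B. The threat in Example 1 is a sequential form of the item gadget of [4]. Related Knapsack reductions appear in [8, 10].

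## 2 Preliminaries

**Definition 1 (Sequential game).** A game is played on a finite rooted tree or directed acyclic graph (DAG), with non-terminal states $S$ and leaves $Z$. A leaf $z$ carries payoffs $u(z)=(u_1(z),u_2(z))$ for the *leader* (he) and the *follower* (she). At a *chance state*, a child is drawn from a given distribution. At a *decision state* $s$, the players simultaneously choose actions $a$ and $b$, and play moves to the child $s_{ab}$. A player who does not move at $s$ has one dummy action. The game is *turn-based* if only one player moves at each decision state.

We delete chance edges of probability zero. In trees we also bypass states with a single child, so that $|S|<|Z|$. Explicit time bounds count arithmetic operations.

A *behavioral strategy* gives a distribution on the player's actions at each state, and a *pure strategy* gives one action.

**Definition 2 (Stackelberg equilibrium).** Fix whether the leader uses pure or behavioral strategies. A Stackelberg equilibrium is a pair of a leader strategy and a pure best response to it that maximizes the leader's expected payoff among all such pairs.

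Let $\mu(s)$ be the value of the zero-sum subgame at $s$ in which the follower maximizes $u_2$ and the leader minimizes it. Backward induction gives the follower a *security strategy* that earns her at least $\mu(s)$ from every $s$. It gives the leader a *punishing strategy* that holds her to at most $\mu(s)$ from every $s$. In a turn-based game both are pure and are found in linear time: $\mu(s)$ is the minimum, maximum or average over the children at leader, follower and chance states respectively.

**Example 1 (A threat).** The follower either *accepts* the payoffs $(1,-1)$ or *refuses*. After a refusal, the leader chooses between $(0,-1)$ and $(0,0)$. If he commits to $(0,-1)$, accepting is a best response. If he commits to $(0,0)$, she refuses and both receive $0$.

**Definition 3 (Correlated commitment).** A correlated commitment is a distribution on pure strategy profiles. A profile is drawn in secret. The leader plays his part, and the follower is told her recommended action at each state when play arrives there. The commitment is *obedient* if a follower who has obeyed so far can never raise her conditional expected payoff by deviating from then on. A *Stackelberg extensive-form correlated equilibrium* (SEFCE) is an obedient commitment that is best for the leader.

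A *flow* on a tree is a function $f\ge0$ with $f(\mathrm{root})=1$ that splits each $f(s)$ among the children of $s$, in the prescribed proportions at chance states. Let $v_i(s)$ be the sum of $f(z)u_i(z)$ over the leaves of the subtree at $s$.

**Lemma 1.** *A flow $f$ gives the reach probabilities of some obedient commitment if and only if*
$$\sum_a v_2(s_{ab})\ \ge\ \sum_a f(s_{ab})\,\mu(s_{ab'})\tag{1}$$
*for every state $s$ at which the follower moves and all her actions $b,b'$ there.*

*Proof.* If $b$ is never recommended at $s$ during obedient play, both sides vanish. Otherwise divide by $\sum_a f(s_{ab})$. The left side becomes her conditional payoff from obeying. She obtains at least the right side by playing $b'$ and then her security strategy. So (1) is necessary.

Conversely, at every decision state $s$ draw a pair $(a,b)$ with probability $f(s_{ab})/f(s)$, arbitrarily if $f(s)=0$. Also draw an action from the punishing strategy. All draws are independent. Recommend $b$. The leader plays $a$ if the path to $s$ agrees with all earlier recommendations, and plays the punishing action otherwise. Obedient play produces $f$. A first deviation, from $b$ to $b'$ at $s$, earns at most the normalized right side of (1), while continued obedience earns the normalized left side. So no deviation gains. ∎

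The move probabilities of such a flow, together with the punishing strategy, are the *compact form* of the commitment.

## 3 Computing Exact Commitments in Turn-Based Games

We begin with pure commitment, which is a bottleneck path problem.

**Theorem 1.** *In a turn-based DAG without chance, a Stackelberg equilibrium in pure strategies can be found in time $O(|S|(|S|+|Z|))$.*

*Proof.* We claim that a leaf $z$ results from some pure commitment and best response exactly when some path from the root to $z$ has $\mu\le u_2(z)$ throughout.

If the play passes a state with $\mu>u_2(z)$, the follower gains by switching to her security strategy from there on. By acyclicity, this does not affect the earlier play. Conversely, given such a path, let the leader follow it at his states on it and punish elsewhere. Neither a follower move nor a punishing move increases $\mu$. Every play therefore keeps $\mu\le u_2(z)$, so following the path is a best response.

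Let $\gamma(s)$ be the minimum, over paths from the root to $s$, of the largest value of $\mu$ on the path. Then $\gamma(\mathrm{root})=\mu(\mathrm{root})$ and
$$\gamma(s)=\max\Big\{\mu(s),\ \min_{t\text{ parent of }s}\gamma(t)\Big\}.$$
Choose the leader's best leaf with $\gamma(z)\le u_2(z)$ and trace back its path. The time is linear in the number of edges. ∎

**Theorem 2.** *In a turn-based tree, with or without chance, the compact form of an SEFCE can be found in time $O(|S||Z|)$.*

*Proof.* Here (1) says that $v_2(c)\ge f(c)\mu(s)$ for every child $c$ of a follower state $s$. Let $Q_s$ be the convex set of payoff pairs of flows that satisfy (1) in the subgame at $s$. A flow consists of a distribution on the children and a flow in each child that is used. Hence $Q_z=\{u(z)\}$ and
$$Q_s=\begin{cases}\sum_c p_cQ_c&\text{at a chance state with probabilities }p_c,\\ \operatorname{conv}\bigcup_c Q_c&\text{at a leader state},\\ \operatorname{conv}\bigcup_c\big(Q_c\cap\{q:q_2\ge\mu(s)\}\big)&\text{at a follower state.}\end{cases}$$

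**Complexity analysis.** For convex polygons with vertices in cyclic order, the sum of two, the hull of two and a cut by a half-plane each take linear time [2]. A sum or hull has no more vertices than its two arguments together. A cut adds at most one vertex, and adds none to a single point. So every polygon has at most $|Z|+|S|<2|Z|$ vertices.

Sort the leaves lexicographically by payoff. This fits the time bound unless $|S|<\log_2|Z|$, a case treated in Appendix B. At each state, combine the terminal children in linear time, and then add the other children one by one. There are fewer than $|S|$ such additions, each costing $O(|Z|)$.

**Recovering the flow.** Compute the sums as running weighted averages. Each new point is then a convex combination of two earlier points, and we record the coefficients. By induction, a vertex of $Q_s$ unfolds into the leaf distribution of a flow satisfying (1): such flows form a convex set, and a point in a cut polygon meets the one new constraint. Put weight $1$ on the leader's best vertex of $Q_{\mathrm{root}}$ and pass weights back in reverse order of creation. This yields an optimal flow in constant time per point created. ∎

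## 4 Computing Exact Commitments in Concurrent-Move Games

We next show that one concurrent move makes behavioral commitment hard, whereas correlated commitment stays easy.

For an $m\times N$ matrix $D$, define the game $G(D)$ as follows. At the root, the leader picks $i\in\{1,\dots,N\}$ while the follower picks $j\in\{0,\dots,m\}$. If $j\ge1$, the game ends with payoffs $(0,-D_{ji})$. If $j=0$, they play the $i$-th of $N$ copies of Example 1. Write $x(J)=\sum_{i\in J}x_i$.

**Lemma 2.** *Let $\alpha>0$. The leader's behavioral Stackelberg payoff in $G(D)$ is at least $\alpha$ if and only if some probability vector $x$ and some $J\subseteq\{1,\dots,N\}$ satisfy*
$$\alpha\le x(J)\le (Dx)_j\qquad(j=1,\dots,m).\tag{2}$$

*Proof.* Given $x$ and $J$, the leader plays $x$ at the root. He commits to $(0,-1)$ in the copies in $J$ and to $(0,0)$ in the rest. After $j=0$, it is optimal for the follower to accept exactly in $J$, which gives payoffs $(x(J),-x(J))$. Any $j\ge1$ gives her $-(Dx)_j$, which is no better.

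Conversely, take a commitment with root distribution $x$ and a pure best response that gives the leader at least $\alpha$. She must play $j=0$. If $J$ is the set of copies in which she accepts, he receives $x(J)$ and she receives at most $-x(J)$. No $j\ge1$ is better for her, so (2) holds. ∎

**Theorem 3.** *For concurrent-move trees without chance, deciding whether the leader's behavioral Stackelberg payoff reaches a given $\alpha$ is NP-hard.*

*Proof.* The NP-complete problem Partition [6] asks whether positive integers $w_1,\dots,w_N$ with sum $W$ have a subset with sum $W/2$. Take $\alpha=1/2$ and the diagonal matrix with $D_{jj}=W/(2w_j)$. Condition (2) forces $x_j\ge w_j/W$ for every $j$. Both sides sum to $1$, so $x=w/W$. For this $x$, condition (2) says precisely that $w(J)=W/2$. ∎

**Theorem 4.** *In a concurrent-move tree, the compact form of an SEFCE is given by one linear program, which can be built and solved in polynomial time.*

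*Proof.* Two-player zero-sum extensive-form games with perfect recall can be solved in polynomial time [7]. This gives $\mu$, and solving the matrix games $(\mu(s_{ab}))_{a,b}$ gives the punishing strategy. By Lemma 1, it remains to maximize $v_1(\mathrm{root})$ over flows satisfying (1). The objective and all constraints are linear in $f$. ∎

## 5 Approximating Optimal Commitments

We now prove the main theorem. Consider a turn-based tree with chance, of size $T$ and height $H$. Let $U$ be the largest difference between the leader's expected payoffs under two strategy profiles. We assume $0<\epsilon\le U$, since for larger $\epsilon$ any commitment will do.

**Theorem 5 (Main theorem).** *A behavioral commitment and a best response that give the leader his behavioral Stackelberg payoff to within $\epsilon$ can be computed in time $O(\epsilon^{-3}(UH)^3T)$. The same holds for pure commitments and the pure Stackelberg payoff, in time $O(\epsilon^{-2}(UH)^2T)$.*

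Until the last step of the proof the tree is binary, and $\ell,r$ denote the children of $s$. Let $R_s$ be the nonempty set of payoff pairs that arise in the subgame at $s$ from a commitment and a pure best response. Let $P_s$ be the set of permitted probabilities of moving to $\ell$:

- the one given probability, at a chance state;
- $[0,1]$, at a leader state in the behavioral case;
- $\{0,1\}$, at every other state.

For $P\subseteq[0,1]$ and $X,Y\subseteq\mathbb R^2$, put
$$\Phi_s(P,X,Y)=\{px+(1-p)y:\ p\in P,\ x\in X,\ y\in Y\}\ \cap\ \{q:q_2\ge\mu(s)\}.$$

**Lemma 3.** $R_s=\Phi_s(P_s,R_\ell,R_r)$.

*Proof.* A best response earns at least $\mu(s)$, and it is also a best response in each child reached with positive probability. For an unreached child, choose any point of its set. This proves $\subseteq$.

For $\supseteq$, take profiles attaining $x$ and $y$. At a leader or chance state, use both, moving to $\ell$ with probability $p$. At a follower state with, say, $p=1$, use the profile for $x$ in $\ell$ and punish in $r$. Moving to $r$ gives her at most $\mu(r)\le\mu(s)\le x_2$, so moving to $\ell$ is optimal. ∎

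*Proof of Theorem 5.* Let $I_s$ be the smallest interval containing the leader's expected payoffs under all profiles in the subgame at $s$, and let $U_s$ be its length. Backward induction finds these intervals, and $U_{\mathrm{root}}=U$. For every $p\in P_s$,
$$pI_\ell+(1-p)I_r\subseteq I_s,\qquad\text{and hence}\qquad pU_\ell+(1-p)U_r\le U_s.\tag{3}$$

**Algorithm.** Each state has an integer resolution $n_s$, chosen below. At a leaf, set $n_z=1$ and $L_z=\{u(z)\}$. At any other state, let $P'_s=\{0,1/n_s,\dots,1\}$ if $P_s=[0,1]$, and let $P'_s=P_s$ otherwise. List the *candidates*
$$\Phi_s(P'_s,L_\ell,L_r).$$
Divide $I_s$ into $n_s$ equal cells. Among the candidates whose first coordinate falls in a given cell, keep one with the largest second coordinate. The points kept form $L_s$.

By Lemma 3, $L_s\subseteq R_s$. We store the triple $(p,x,y)$ behind each point, so the proof of that lemma recovers a commitment and a best response in linear time. Output these for the leader's best point in $L_{\mathrm{root}}$.

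**Correctness.** Let $e_z=0$ at leaves and $e_s=\max(e_\ell,e_r)+2/n_s$ elsewhere. We show by induction:

> *For every $q\in R_s$ there is $q'\in L_s$ with $q'_2\ge q_2$ and $q'_1\ge q_1-e_sU_s$.*

This is clear at leaves. Otherwise write $q=px+(1-p)y$ as in Lemma 3 and make three changes, none of which lowers the follower's payoff.

1. Replace $x,y$ by the points $x'\in L_\ell$ and $y'\in L_r$ given by induction. By (3), the leader loses at most $\max(e_\ell,e_r)U_s$.
2. If $P_s=[0,1]$, round $p$ into $P'_s$, upward if $x'_2\ge y'_2$ and downward otherwise. Here $x'_1,y'_1\in I_s$, so he loses at most $U_s/n_s$.
3. The follower still receives at least $q_2\ge\mu(s)$, so the point is a candidate. Replace it by the point kept in its cell. He loses at most $U_s/n_s$.

The losses total at most $e_sU_s$, as claimed.

**Complexity analysis.** Let $n=\lceil4HU/\epsilon\rceil$. Make the given tree binary by joining the children of each state in pairs, in rounds, as in a knockout tournament. New states have the type of the state they replace, with conditional probabilities in the case of chance. Pure and behavioral strategies translate in both directions with the same payoffs.

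Give a state created in round $i$ the resolution $n_s=i^2n$. If the tree was already binary, this is just $n_s=n$. For each original state, a path meets at most one state per round, so
$$e_{\mathrm{root}}U\le HU\sum_{i\ge1}\frac{2}{i^2n}\le\frac{4HU}{n}\le\epsilon .$$

In the behavioral case, the work at $s$ is $O(n_sn_\ell n_r)=O(n_s^3+n_\ell^3+n_r^3)$, so the total is $O(\sum_sn_s^3)$. An original state with $d$ children creates at most $2^{1-i}d$ states in round $i$. It therefore contributes at most $\sum_i2^{1-i}d\,i^6n^3=O(dn^3)$, and the total is $O(Tn^3)$. In the pure case $|P'_s|\le2$, so the work at $s$ is $O(n_s+n_\ell n_r)$. The same count with squares gives $O(Tn^2)$. ∎

Every stored point is the exact payoff of a profile that uses only the chance probabilities and multiples of the $1/n_s$. For rational input, all numbers therefore have polynomial length.

## 6 Discussion

Once threats are fixed to be minmax punishments, every constraint in a turn-based tree is a lower bound on the follower's payoff. Rounding in her favor thus preserves feasibility, whoever owns the state. This is why one induction suffices for Theorem 5.

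At a concurrent state, the leader's mixture also changes what the follower can gain by deviating. Lemma 2 uses this to impose arbitrary linear constraints, and Appendix A deduces that no FPTAS exists unless P = NP. That confirms the fully polynomial case of a conjecture in [4]. We do not settle whether there is a scheme that runs in polynomial time for each fixed $\epsilon$.

## Appendix A: Hardness of Approximation

**Theorem 6.** *Unless P = NP, no algorithm finds an $\epsilon$-optimal behavioral commitment in concurrent-move trees in time polynomial in the input size and $1/\epsilon$. This holds even without chance and with leader payoffs in $\{0,1\}$.*

*Proof.* It is NP-complete to decide whether a graph on $N$ vertices has an independent set of size $k$, where $1\le k\le N$ [6]. Put $M=N(k+1)+k$ and $K=k(k+2)$. For $x,J$ as in Lemma 2, write $y=Mx$ and $\eta=K-y(J)$. Consider the constraints
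$$\eta\ge0,\qquad k+1-\eta\le y_i\le k+2+\eta\ \text{ for all }i,\qquad y_i+y_j\le2k+3+\eta\ \text{ for all edges }ij.$$
Each bounds $x(J)$ from above by an affine function of $x$, which can be made linear because $\sum_ix_i=1$. Let these functions be the rows of $D$.

If $J$ is independent and has size $k$, set $y_i=k+2$ on $J$ and $y_i=k+1$ elsewhere. The constraints hold with $\eta=0$, so the leader obtains $K/M$ in $G(D)$.

Now suppose there is no such set, and let $x,J$ satisfy the constraints. If $|J|>k$, then
$$K-\eta=y(J)\ge(k+1)(k+1-\eta)=K+1-(k+1)\eta .$$
Otherwise either $|J|<k$, or $|J|=k$ and $J$ contains an edge. In both cases, summing the upper bounds gives
$$K-\eta=y(J)\le K-1+(k-1)\eta .$$
Each inequality yields $\eta\ge1/k$. By Lemma 2, the leader obtains at most $K/M-1/(kM)$.

The payoff of a given commitment can be computed by backward induction, so taking $\epsilon=1/(2kM)$ decides the instance. ∎

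## Appendix B: Trees with Very Few States

We finish Theorem 2 for $|S|<\log_2|Z|$, where sorting the leaves is too slow. The analysis in [4] starts from sorted lists and does not discuss this case. We combine the pivotal points of [17] with Megiddo's search techniques [11, 12].

For $\lambda\ge0$, let $Q[\lambda]$ be the point of a polygon $Q$ that maximizes $q_1+\lambda q_2$, with ties broken toward larger $q_2$. As $\lambda$ grows, $Q[\lambda]$ steps right-continuously along a chain of consecutive vertices with increasing $q_2$. We need $Q_{\mathrm{root}}[0]$.

Consider the cut of $Q_c$ at a follower state $s$. If $Q_c[\lambda]$ survives the cut, it remains optimal. If not, then by convexity either the cut polygon is empty or its optimum is the *pivot*, the point where the chain meets $q_2=\mu(s)$. We process the cuts bottom-up, dropping children whose cut polygon is empty. Cuts of terminal children are immediate. Once the lower pivots are known, backward induction evaluates $Q_c[\lambda]$ in linear time.

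If $Q_c[0]$ survives, no pivot is needed. Otherwise maintain an open interval $(\lambda^-,\lambda^+)$, initially $(0,\infty)$. To *test* a value $\lambda$ inside it, set $\lambda^+=\lambda$ if $Q_c[\lambda]$ survives and $\lambda^-=\lambda$ if not. Work on a copy of the subtree in which the terminal children of each chance state are merged into one.

1. While the copy has $m\ge2|S|$ leaves, pair up the terminal children of each decision state. The better leaf of a pair changes at no more than one value of $\lambda$. Test the median of those values that lie inside the interval, if there are any. At least half of the pairs now have the same winner throughout the interval, and we delete their losers. This removes at least $(m-|S|)/4\ge m/8$ leaves and affects no later test. Medians take linear time [3], so all rounds together cost $O(|Z|)$.
2. The copy now has size $O(|S|)$. Run the backward induction for all $\lambda$ in the interval at once. Whenever a comparison changes its outcome at a value inside the interval, test that value, which settles the comparison. These $O(|S|)$ tests cost $O(|S|^2)=O(|Z|)$.

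Now $Q_c[\lambda]$ is constant on the interval, and so equals $Q_c[\lambda^-]$ there. If $\lambda^+=\infty$, the cut polygon is empty. Otherwise $Q_c[\lambda^-]$ and $Q_c[\lambda^+]$ are consecutive vertices, and the pivot lies on the segment between them.

Fewer than $|S|$ cuts need this search, so the total time is $O(|S||Z|)$. Every point is again a recorded convex combination of earlier points, and the flow is recovered as in Section 3. ∎
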